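\documentstyle[aps,twocolumn,floats,prl]{revtex}
\begin{document}
\title{All closed-form stationary circularly symmetric solutions of the
Einstein-Maxwell-Chern-Simons theory in $(1+2)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all stationary circularly symmetric solutions of the
$(1+2)$-dimensional Einstein-Maxwell-Chern-Simons theory that can be written
by algebraic operations, exponentials and quadratures in some radial
coordinate. Self-duality is not assumed, and the topological mass $\mu$ and
the cosmological constant $\lambda$ are arbitrary. For $\mu\neq0$ such a
solution is a vacuum, is self-dual, or has a constant Maxwell invariant, with
exactly one exception: a new elementary family exists at $\lambda=-4\mu^2$. It
contains an asymptotically locally anti-de Sitter black hole with a regular
horizon. For $\mu=0$ only the known solutions occur. In particular, the general
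solution cannot be obtained by quadratures for any value of the couplings.
\end{abstract}

\pacs{PACS no.: 04.20.Jb; 04.70.Bw; 02.30.Hq}

Gravity in $(1+2)$ dimensions owes much of its usefulness to exact solutions,
above all to the BTZ black hole \cite{btz}. Its natural electromagnetic source
is the Maxwell field with a Chern-Simons mass term \cite{djt}. With this source
even the stationary circularly symmetric equations have remained unsolved.

Self-dual solutions were found in \cite{clem,fern}, and Dereli and Obukhov
\cite{do} gave their general form. Solutions with a constant nonzero Maxwell
invariant, of G\"odel or warped type, were obtained in \cite{godel,acgl}. For
the pure Maxwell field see \cite{garcia}. Cl\'ement \cite{clem} remarked that a
closed form of the general solution did not seem possible, and the question was
left open in \cite{abbg}. The aim of this paper is to drop the self-duality
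condition of \cite{do} and to find {\it every} solution that has a closed form.
The list turns out to contain one new family.

We start from the Lagrangian 3-form
\begin{equation}
L={1\over2}{\cal R}\ast\!1-\lambda\ast\!1-{1\over2}F\wedge\ast F
-{\mu\over2}A\wedge F .
\end{equation}
In terms of $V=\ast F$ the field equations are
\begin{equation}
R_{\alpha\beta}=2\lambda g_{\alpha\beta}+V_\alpha V_\beta,\qquad dV+\mu F=0 .
\end{equation}
With $x^a=(t,\phi)$ and a Lorentzian $g_{ab}$, we take
\begin{equation}
ds^2=d\rho^2+g_{ab}(\rho)\,dx^adx^b,\qquad V=V_a(\rho)\,dx^a.\label{ansatz}
\end{equation}
This contains the ansatz of \cite{do}. A component $F_{t\phi}$ is forbidden by
the Maxwell equation when $\mu\neq0$; for $\mu=0$ it gives a separate branch,
solved in \cite{garcia}, which we leave aside. Solutions are considered locally,
up to linear transformations of $(t,\phi)$ and orientation.

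We say that a solution has a {\it closed form} if, in some radial coordinate
$r$ and on some interval, the components of the metric and of $F$ are
Liouvillian. That is, they lie in a field of meromorphic functions obtained from
${\bf C}(r)$ by finitely many algebraic extensions, integrals, and exponentials
of integrals. Since $r$ is arbitrary, parametric solutions are included.

Let a prime denote $d/d\rho$. Write $g_{ab}dx^adx^b=2e^+e^-$ with a null
coframe that is parallel along $\rho$,
\begin{equation}
(e^+)'={\theta\over2}e^++qe^-,\qquad (e^-)'={\theta\over2}e^-+pe^+,
\end{equation}
and put $V=ue^++ve^-$, $U=ue^+-ve^-$. The labels $\pm$ are chosen so that the
Maxwell equation reads $V'=\mu U$. The field equations become
\begin{eqnarray}
&&u'=(\mu-\theta/2)u-pv,\quad v'=-(\mu+\theta/2)v-qu,\nonumber\\
&&p'+\theta p=-u^2,\qquad q'+\theta q=-v^2,\label{frame}\\
&&\theta'+\theta^2=-4\lambda-2w,\qquad pq=\theta^2/4+\lambda+w,\nonumber
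\end{eqnarray}
where $w=uv=-{1\over4}F_{\alpha\beta}F^{\alpha\beta}$. All solutions are
analytic in $\rho$. For $F=0$ they have constant curvature and are elementary.

Self-duality means $w\equiv0$ with $F\neq0$. Reversing $\rho$ if necessary, we
have $v=q=0$ and $\theta=2\ell$ with $\ell^2=-\lambda$. This is the family of
\cite{do}:
\begin{eqnarray}
ds^2&=&d\rho^2+e^{2\ell\rho}\left[2dx^1dx^2+H(dx^1)^2\right],\nonumber\\
V&=&Ce^{\mu\rho}dx^1,\quad H''+2\ell H'=-2C^2e^{2(\mu-\ell)\rho}.\label{sd}
\end{eqnarray}

Assume now that $w\not\equiv0$, and introduce
\begin{equation}
\sigma={qu\over v}+{pv\over u},\qquad \delta={qu\over v}-{pv\over u}.
\end{equation}
Then (\ref{frame}) reduces to a quadratic vector field $\xi$ in three variables:
\begin{eqnarray}
\theta'&=&-\theta^2-4\lambda-2w,\nonumber\\
\sigma'&=&\delta^2+2\mu\delta-\theta\sigma-2w,\label{sys}\\
\delta'&=&(\sigma-\theta)\delta+2\mu\sigma,\nonumber
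\end{eqnarray}
where $w={1\over4}(\sigma^2-\delta^2-\theta^2)-\lambda$. Conversely, a solution
of (\ref{sys}) with $w\neq0$ gives one of (\ref{frame}), with
$u'/u=\mu-(\theta+\sigma-\delta)/2$ and $v=w/u$. The metric and the field are
recovered from
\begin{eqnarray}
&&V'=\mu U,\qquad U'=(\mu+\delta)V-\sigma U,\nonumber\\
&&ds^2=d\rho^2+(V\otimes V-U\otimes U)/2w.\label{rec}
\end{eqnarray}
The divergence of $\xi$ is $-3\theta$. With
$\Gamma={\mu\over2}(\sigma^2-\delta^2)+w\delta$ one checks that
\begin{equation}
w'=-(\theta+\sigma)w,\qquad \Gamma'=-2\theta\,\Gamma.\label{darb}
\end{equation}
The system is also invariant under the reflection
$(\rho,\theta,\sigma,\delta)\to(-\rho,-\theta,-\sigma,\delta)$.

Two cases integrate at once. If $w$ is a nonzero constant, then
$\sigma=-\theta$ and $\delta^2=-4(w+\lambda)$, and (\ref{sys}) gives
$\delta(\delta+\mu)=\theta(\delta+\mu)=0$. The option $\delta=\theta=0$ with
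$\mu\neq0$ forces $w=0$. Hence $\delta=-\mu$, $w=-\lambda-\mu^2/4$, and
(\ref{rec}) yields the solutions of \cite{godel,acgl}:
\begin{eqnarray}
ds^2&=&{dr^2\over Z}+{(dx^1+\mu r\,dx^2)^2-Z(dx^2)^2\over2w},\nonumber\\
V&=&dx^1+\mu r\,dx^2,\qquad d^2Z/dr^2=\mu^2-4\lambda.\label{warp}
\end{eqnarray}
The same computation shows that at any equilibrium of $\xi$
\begin{equation}
\theta^2=-4\lambda\quad{\rm or}\quad\theta^2=\mu^2/2-2\lambda.\label{equil}
\end{equation}
If $\mu=\delta=0$ and $w$ is not constant, we put $2w=\pm C^2/r^2$ and obtain
the static electric and magnetic solutions \cite{garcia}:
\begin{eqnarray}
ds^2&=&dr^2/H\pm\left[r^2(dx^1)^2-H(dx^2)^2\right],\nonumber\\
V&=&C\,dx^1,\qquad H=M-\lambda r^2\mp C^2\ln r.\label{static}
\end{eqnarray}

For the general analysis, let $Y\subset{\bf C}^3$ be the Zariski closure of an
orbit of (\ref{sys}). It is an irreducible invariant variety. If it is a point,
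$w$ is constant. We shall first find all the invariant curves, then all the
invariant surfaces, and finally show that $\dim Y\geq2$ rules out a closed form
except in the case (\ref{static}).

Each step uses the behaviour at infinity. Let $\xi_0$ and $w_0$ be the quadratic
parts of $\xi$ and $w$, and let ${\cal E}$ be the Euler vector field. The
singular points on the plane at infinity are the directions in which
$\xi_0=-k{\cal E}$. Either $w_0=0$ there, or $\theta+\sigma=2k$. Solving both
cases gives $k\neq0$ and, for $k=1$, six points $(\theta,\sigma,\delta)$:
\begin{eqnarray}
&&P_\pm=(1,\pm1,0),\qquad N_\pm=(0,-1,\pm1),\nonumber\\
&&Q_\pm=(3/2,\,1/2,\,\nu),\qquad \nu=\pm i/\sqrt2 .
\end{eqnarray}
The Jacobian matrix of $\xi_0$ is
\begin{equation}
J=\left(\begin{array}{ccc}-\theta&-\sigma&\delta\\
\theta-\sigma&-\theta-\sigma&3\delta\\-\delta&\delta&\sigma-\theta
\end{array}\right).
\end{equation}
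The eigenvalues of $J+1$ are $-1,-1,2$ at $P_-$, are $-1,1,3$ at $N_\pm$, and
are $-1,(-1\pm i\sqrt{23})/4$ at $Q_\pm$.

Suppose that $Y$ is a curve on which $w$ is not constant. We count its Laurent
expansions, in the spirit of \cite{erem}. A branch of $Y$ at infinity passes
through one of the six points, say $X$. After a shift of $\rho$ it is a Puiseux
series $X/\rho+\dots$. The point $P_+$ is impossible: (\ref{darb}) would give
$w$ a double pole, whereas $w_0(P_+)=0$.

In such a series the coefficient of $\rho^{k-1}$, $k>0$, is fixed by the
preceding ones unless $k$ is an eigenvalue of $J+1$. Thus all the branches are
Laurent series, and there is at most one through each $Q_\pm$. There, solving
the linear equation for the next coefficient, we find
\begin{eqnarray}
&&\theta={3\over2\rho}+c+\dots,\quad c=-{\mu\nu\over4},\quad
c^2=-{\mu^2\over32},\nonumber\\
&&\Gamma=-{3\nu\over8\rho^3}+\dots.\label{laur}
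\end{eqnarray}
The reflection exchanges these two branches. A branch through $P_-$ is
determined by the coefficient of $\rho$ in $\theta$, so the reflection preserves
it. By (\ref{darb}), $w$ is finite at $P_-$ and $N_\pm$. Since $w$ has a pole
somewhere, $Y$ passes through $Q_+$ or $Q_-$, and $\Gamma\not\equiv0$.

On the compact normalization of $Y$ the form $d\rho$ has no zeros. Indeed,
$\rho$ is a local parameter everywhere except at equilibria, where $d\rho$ has
poles. The genus is therefore $0$ or $1$. It is not $1$, because $\theta\,d\rho$
would then have only the positive residues $3/2$ and $1$. So $Y$ is rational and
$\xi$ has two zeros on it, counted with multiplicity. By (\ref{darb}), $\Gamma$
can vanish only at these zeros. It has triple poles at $Q_\pm$, double poles at
$P_-$, and no others.

Let first $Y$ differ from its reflection. Then $\theta$ has a single simple
pole, so it is a coordinate on $Y$, and
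\[
\theta'=-{2\over3}(\theta-\theta_1)(\theta-\theta_2),\qquad
\theta_1+\theta_2=2c.
\]
Moreover $\Gamma\propto(\theta-\theta_1)^{n_1}(\theta-\theta_2)^{n_2}$ with
$n_1+n_2=3$, and (\ref{darb}) requires $n_1\theta_2+n_2\theta_1=0$. Up to order,
$(\theta_1,\theta_2)$ is $(4c,-2c)$ or $(2c,0)$. For $\mu\neq0$ the two squares
differ, so (\ref{equil}) requires $2\theta_i^2-\theta_j^2=\mu^2=-32c^2$ for one
ordering. The left side is $28c^2$, $-8c^2$, $8c^2$ or $-4c^2$, a contradiction.
For $\mu=0$ we get $\theta_1=\theta_2=\lambda=0$. The orbit is then
$Q_\pm/\rho$, which is not real.

Let now $Y$ be reflection invariant. Choose a coordinate $y$ on its quotient by
the reflection, with $y=\infty$ at the zeros of $\xi$ and $y=0$ at $Q_\pm$.
After rescaling $y$,
\begin{equation}
y'^2=(1+ay)(1+by),\qquad a\neq b .
\end{equation}
The branches through $P_-$ lie over roots of the right side. If there are $n$ of
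them, then
\begin{equation}
\Gamma=-{3\nu\over8y^3\Pi},\qquad
\theta=y'\left({3\over2y}+{1\over2\Pi}{d\Pi\over dy}\right),\label{Gy}
\end{equation}
where $\Pi=1$, $1+ay$, $(1+ay)(1+by)$ for $n=0,1,2$, and $\nu$ refers to the
branch with $y'=1$. Put
\[
m={a+b\over2},\quad\kappa=ab,\quad j={1\over2}{d\Pi\over dy}(0),\quad
h={3+n\over2}.
\]
Comparison with (\ref{laur}) gives $3m+4j=-\mu\nu$. At $P_-$ we also have
$\Gamma\sim\mu\theta^2/2$. Hence
\begin{eqnarray}
n=1:&\quad&3\nu a^2=\mu(a-b),\label{n1}\\
n=2:&\quad&3\nu a^3=3\nu b^3=\mu(a-b)^2,\label{n2}
\end{eqnarray}
and $\mu\neq0$ in both cases. For $n=2$ we get $a^2+ab+b^2=0$, so
$a^3=-(a+b)^3$ and $(a-b)^2=-3(a+b)^2$. Then (\ref{n2}) reads $\nu(a+b)=\mu$,
while $3m+4j=-\mu\nu$ reads $7\nu(a+b)=\mu$. Thus $n\neq2$.

For $n=0,1$ we use the following consequence of (\ref{sys}):
\begin{equation}
w''+3\theta w'=8w(w+\lambda)+\mu^2(\theta^2+4\lambda+4w)-2\mu\Gamma.\label{w2}
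\end{equation}
From (\ref{Gy}) we compute
\begin{eqnarray}
&&-4\lambda-2w=\theta'+\theta^2=W_0+{W_1\over y}+{3\over4y^2},\nonumber\\
&&\mu^2\theta^2-2\mu\Gamma=\mu^2\Big(W_0+{T_1\over y}+{T_2\over y^2}\Big)
+{{\rm const}\over y^3},\nonumber
\end{eqnarray}
where $W_0=h^2\kappa$, $W_1=3(m+j)$, and
\[
T_1={9m\over2}+n\,{7a-b\over4},\qquad T_2={9\over4}-n\,{a-b\over4a}.
\]
The operator $d^2/d\rho^2+3\theta\,d/d\rho$ sends $y^{-k}$ to
\[
ky^{-k}\left[{k-7/2\over y^2}+{(2k-8)m-3j\over y}+(k-3h)\kappa\right].
\]
With $\gamma=12\lambda-2\mu^2$, the coefficients of $y^{-2}$, $y^{-1}$ and $y^0$
in (\ref{w2}) are therefore
\begin{eqnarray}
&&{3\over2}W_1(2m+j)+{3\over4}(3h-2)\kappa\nonumber\\
&&\qquad=2W_1^2+3W_0+{3\over4}\gamma+\mu^2T_2,\label{c2}\\
&&{1\over2}(3h-1)\kappa W_1=(4W_0+\gamma)W_1+\mu^2T_1,\label{c1}\\
&&(W_0+4\lambda)(2W_0+4\lambda-\mu^2)=0.\label{c0}
\end{eqnarray}

For $n=0$ we have $m^2=-\mu^2/18$. If $\mu\neq0$, then (\ref{c2}) and (\ref{c1})
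give $\kappa=10\mu^2/9$ and $\lambda=-17\mu^2/27$, which violate (\ref{c0}). If
$\mu=0$, then (\ref{c2}) gives $\lambda=-13\kappa/24$, and (\ref{c0}) gives
$\kappa=0$, so that $a=b=0$. Thus $n\neq0$.

For $n=1$ we have $7a+3b=-2\mu\nu$. Together with (\ref{n1}) this yields
\begin{equation}
(2a-3b)(2a+b)=0 .
\end{equation}
If $b=2a/3$, then $\mu^2=-81a^2/2$ and $W_0=8a^2/3$, and (\ref{c1}) gives
$\lambda=-3a^2$. This again violates (\ref{c0}). If $b=-2a$, then $a^2=-2\mu^2$,
$\kappa=4\mu^2$ and $W_1=T_1=0$. Now (\ref{c2}) gives
\begin{equation}
\lambda=-4\mu^2,
\end{equation}
and (\ref{c1}), (\ref{c0}) both hold. In terms of $s=-2ay$ the curve is
\begin{eqnarray}
&&s'^2=4\mu^2(s-2)(s+1),\qquad w={3\mu^2\over s^2},\nonumber\\
&&\theta={(2s-3)s'\over s(s-2)},\quad\sigma=-{s'\over s(s-2)},\quad
\delta=-{2\mu\over s}.\label{curve}
\end{eqnarray}
Substitution confirms that (\ref{curve}) solves (\ref{sys}). Its real parts are
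$s\geq2$ and $s\leq-1$. We parametrize them by
\begin{equation}
s=\sinh^2r\quad{\rm or}\quad s=-\cosh^2r,\qquad H=1-{2\over s}.
\end{equation}
Then $r'=\mu\sqrt H$, and (\ref{rec}) reduces to $d^2V/dr^2=V$. This gives the
new solution
\begin{eqnarray}
ds^2&=&{dr^2\over\mu^2H}+s^2\left(\psi^2-H\tilde\psi^2\right),\quad
\ast F=\sqrt6\,\mu\,\psi,\label{new}\\
\psi&=&\cosh r\,dx^1+\sinh r\,dx^2,\nonumber\\
\tilde\psi&=&\sinh r\,dx^1+\cosh r\,dx^2.\nonumber
\end{eqnarray}
The list of invariant curves is now complete.

We turn to the invariant surfaces. The cubic $\Gamma$ is irreducible for
$\mu\neq0$, and it equals $w\delta$ for $\mu=0$. Three preliminary facts are
needed.

(A) Near $P_\pm$, the functions $\chi=w/\theta^2$ and $\zeta=\delta/\theta$ are
coordinates on the plane at infinity. For $\mu\neq0$ they are also coordinates
on the closure of $\Gamma=0$, where $1/\theta$ is $\chi\zeta$ times a
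nonvanishing function. On either surface (\ref{sys}) gives
\[
{\chi'\over\theta\chi}\to1\mp1,\qquad{\zeta'\over\theta\zeta}\to\pm1
\qquad{\rm at}\ P_\pm .
\]
On a branch through $P_\pm$ other than the axes, $d\ln\chi/d\ln\zeta$ tends to a
positive number, not to $0$ or $-2$. So the only invariant curves through
$P_\pm$ are the line $\zeta=0$ and the conic $\chi=0$, both at infinity.

(B) Any further invariant curve in the plane at infinity would meet the line
$\delta=0$ at a singular point, that is, at $P_\pm$. By (A), the only invariant
irreducible cones of $\xi_0$ are therefore $\delta=0$ and $w_0=0$. A homogeneous
rational first integral of $\xi_0$ must then be a multiple of $\delta^iw_0^k$,
and $i(\sigma-\theta)=k(\sigma+\theta)$ makes it constant. Taking norms, we see
that $\xi_0$ has no homogeneous algebraic first integral of nonzero degree.

(C) On $\delta=0$ put $\tau=\theta-\sigma$ and $z=(\theta+\sigma)/\tau$. There
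$\xi_0$ is the planar field
\begin{equation}
\tau'=-\theta\tau=-{1\over2}(z+1)\tau^2,\qquad z'=z\tau.\label{planar}
\end{equation}
Its homogeneous first integrals are multiples of powers of $\tau^2ze^z$. None of
nonzero degree is rational.

Let $f=0$ be an irreducible invariant surface of $\xi$. By (B) the leading part
of $f$ can be normalized to $\delta^iw_0^k$. Then (\ref{darb}) shows that
$G=f\,\Gamma^{-i}w^{i-k}$ has leading part $1$ and satisfies $G'=k_0G$ with a
constant $k_0$. Suppose $G\not\equiv1$. By (B), $\xi_0$ does not annihilate the
next homogeneous term of $G$. Comparing degrees, we obtain a rational $S$ of
degree $-1$ with $\xi_0S=1$.

By (B), $S$ is unique, and hence even in $\delta$. Write
$S=\delta^{-2l}(S_0+O(\delta^2))$ with $S_0\neq0$. Clearly $l\geq0$. If $l>0$,
then $z^{2l}S_0$ is a first integral of (\ref{planar}) of degree $2l-1$,
contrary to (C). If $l=0$, then $S_0=\varphi(z)/\tau$ with
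\[
z\,{d\varphi\over dz}+{z+1\over2}\,\varphi=1 .
\]
A rational solution can have no finite pole, and a polynomial fails by degree.
Thus $G\equiv1$: {\it the only irreducible invariant surfaces are the components
of $w\Gamma=0$.}

It remains to connect closed forms with the geometry of $Y$. Let $K$ be the
function field of $Y$, with $\dim Y=2$ or $3$. We claim that, if the solution
has a closed form, there are 1-forms $\omega\neq0$ and $\alpha$ with
coefficients algebraic over $K$ such that
\begin{equation}
\omega(\xi)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0.\label{aff}
\end{equation}
The analogous statement for Liouvillian first integrals is due to Singer
\cite{singer} in the plane and to \cite{aziz} in higher dimensions. We need it
for one parametrized solution, and give a proof based on solvability, an idea
used in \cite{casale}.

The functions $\theta,\sigma,\delta$ are algebraic in the components of the
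solution and their derivatives. So $K\subset L_n$ for a tower
$L_1\subset\dots\subset L_n$, where $L_1$ is algebraic over ${\bf C}(r)$ and
$L_i$ is algebraic over $L_{i-1}(t_i)$. Here $t_i$ is transcendental, and
$\partial t_i=a_i$ or $\partial t_i=a_it_i$, with $a_i\in L_{i-1}$ and
$\partial=d/dr$. On $K$, $\partial$ is proportional to $\xi$. Continue the tower
by antiderivatives, without new constants, to a field ${\cal M}$ in which every
element has an antiderivative. We use differentials of ${\cal M}$ over
${\bf C}$. Recall that $df$ lies in the ${\cal M}$-span $\Omega$ of $dK$ exactly
when $f$ is algebraic over $K$.

The forms $\omega_i=dt_i-a_idr$, or $dt_i/t_i-a_idr$, are a basis of the forms
annihilating $\partial$. Since $d\omega_i=-da_i\wedge dr$, the Lie derivative
${\cal L}_\partial\omega_i$ is a combination of the preceding $\omega_k$. By
successive integrations we can add such a combination to $\omega_i$ and obtain
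$\varpi_i$ with ${\cal L}_\partial\varpi_i=0$. The form $d\varpi_i$ still lies
in the ideal generated by the preceding $\varpi_k$.

Let ${\cal V}$ be the ${\bf C}$-span of all the $\varpi_i$. Each $d\varpi_i$ is
invariant and annihilates $\partial$, so it has constant coefficients:
$d{\cal V}\subset\Lambda^2{\cal V}$. The dual space ${\bf g}$ of ${\cal V}$ is
thus a Lie algebra, with $\varpi([X,X_1])=-d\varpi(X,X_1)$. The annihilators
${\bf g}_i$ of $\varpi_2,\dots,\varpi_i$ satisfy ${\bf g}_1={\bf g}$ and
$[{\bf g}_{i-1},{\bf g}_{i-1}]\subset{\bf g}_i$.

The forms in $\Omega$ annihilating $\partial$ make up an integrable
${\cal L}_\partial$-stable space of dimension $\dim Y-1$. Being stable, it has a
basis in ${\cal V}$. The annihilator of this basis is a subalgebra
${\bf h}\supset{\bf g}_n$ of codimension $1$ or $2$. It contains the $(n-1)$-th
derived ideal of ${\bf g}$, and the quotient by that ideal is solvable. Lie's
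theorem for ${\bf h}$ acting on ${\bf g}/{\bf h}$ gives a subalgebra
${\bf p}\supset{\bf h}$ of codimension $1$. It is the kernel of some
$\varpi\in{\cal V}\cap\Omega$.

Divide by the largest ideal contained in ${\bf p}$. The last nonzero derived
ideal ${\bf a}$ is abelian, and ${\bf a}+{\bf p}$ is the whole algebra. Then
${\bf a}\cap{\bf p}$ is an ideal, hence zero, and ${\bf a}={\bf C}X$ with
$\varpi(X)=1$. The form $\eta=-i_Xd\varpi\in{\cal V}$ is the character defined
by $[X,X_1]=\eta(X_1)X$. Therefore $d\eta=0$ and $d\varpi=\eta\wedge\varpi$.

Finally write $\varpi=f_1\omega$, with $\omega=\omega^1$ or
$\omega=\omega^1+f_2\omega^2$, where the $\omega^k$ are independent and defined
over $K$. The relation $\omega\wedge d\omega=0$ gives $df_2\in\Omega$, so $f_2$
is algebraic. The closed form $\alpha=\eta-df_1/f_1$ obeys
$d\omega=\alpha\wedge\omega$, so $\alpha\in\Omega$. By Cartan's lemma the
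differentials of its coefficients lie in $\Omega$, so these are algebraic too.
This proves (\ref{aff}).

We shall use a standard remark. If a meromorphic form $\beta$ is closed and
$\beta(X)$ is regular, the polar set of $\beta$ is invariant under the vector
field $X$. This follows from $\partial_1\beta_k=\partial_k\beta_1$ in
coordinates with $X=\partial_1$.

Suppose that $Y={\bf C}^3$ and that (\ref{aff}) holds. Expand $\omega$ and
$\alpha$ at infinity in homogeneous algebraic forms of decreasing degree, and
let $\omega_0$ be the leading term of $\omega$. A leading term of $\alpha$ of
positive degree would be exact and proportional to $\omega_0$. It would give a
first integral forbidden by (B). Hence $d\omega_0=\alpha_0\wedge\omega_0$, where
$\alpha_0$ is the closed term of degree $0$, and $\omega_0(\xi_0)=0$.

If $\omega_0({\cal E})\neq0$, the form $\beta=\omega_0/\omega_0({\cal E})$ is
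integrable and ${\cal E}$-invariant, hence closed. Otherwise
$\omega_0=f\,i_{\cal E}i_{\xi_0}(d\theta\wedge d\sigma\wedge d\delta)$, and we
put $\beta=\alpha_0-df/f$. Contracting $d(\omega_0/f)=\beta\wedge\omega_0/f$
with ${\cal E}$ and $\xi_0$ in the second case, we have respectively
\begin{equation}
\big(\beta({\cal E}),\,\beta(\xi_0)\big)=(1,\,0)\quad{\rm or}\quad
(4,\,-3\theta).
\end{equation}
Averaging over algebraic conjugates makes $\beta$ rational. By the remark and
(B), its poles lie on $\delta w_0=0$, so it is regular at $Q_+$. But there
$\xi_0=-{\cal E}$ and $\theta=3/2$, which gives $1=0$ or $4=9/2$. So
$Y={\bf C}^3$ is excluded.

If $Y$ is a surface, it is $\delta=0$ for $\mu=0$, which is (\ref{static}), or
$\Gamma=0$ for $\mu\neq0$. In the latter case $\xi$ has divergence $-\theta$
with respect to the area form $d\theta\wedge d\sigma\wedge d\delta/d\Gamma$.
After rescaling $\omega$ and averaging, (\ref{aff}) gives a closed rational form
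$\alpha$ on $Y$ with $\alpha(\xi)=-\theta$.

Along the line at infinity of $Y$ we use $(\theta,\sigma)$ as coordinates. There
$\delta\sim-2\mu\sigma^2/(\sigma^2-\theta^2)$ has degree $0$, so the leading
part of $\xi$ is (\ref{planar}). Expand $\alpha$ by degree. By (C) it has no
term of positive degree. Its term of degree $0$ is closed and takes the value
$-\theta$ on (\ref{planar}). Hence, for some constant $k$,
\begin{equation}
\alpha_0=k\,{d\tau\over\tau}+{k-1\over2}\left(1+{1\over z}\right)dz .
\end{equation}
Its residues on $\theta+\sigma=0$ and on $\theta-\sigma=0$ are $(k-1)/2$ and
$(k+1)/2$, which are different.

On the other hand, by the remark and (A), near $P_\pm$ the poles of $\alpha$ lie
on $\chi\zeta=0$. Thus
\[
\alpha=df_\pm+k_1\,{d\zeta\over\zeta}+k_2\,{d\chi\over\chi}
\]
with $f_\pm$ meromorphic. The constants $k_1$ and $k_2$ are the residues along
the line and along the irreducible conic, so they are the same at both points.
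The leading terms of $\chi$ and $\zeta$ have respectively a simple zero and a
simple pole on each of $\theta\pm\sigma=0$. Both residues of $\alpha_0$
therefore equal $k_2-k_1$. This contradiction excludes the last case.

We have arrived at our main result. {\it For arbitrary real $\mu$ and $\lambda$,
a solution (\ref{ansatz}) has a closed form if and only if it is one of the
following:

(i) a vacuum, $F=0$;

(ii) a self-dual solution (\ref{sd}), for $\lambda\leq0$;

(iii) a solution (\ref{warp}) with constant Maxwell invariant, for
$\lambda\neq-\mu^2/4$;

(iv) an electric or magnetic solution (\ref{static}), for $\mu=0$;

(v) a solution (\ref{new}), for $\lambda=-4\mu^2\neq0$.}

Let us describe the geometry of the new family. Shift $r$ to $r-r_0$ in $\psi$
and $\tilde\psi$ by a boost, and call the boosted coordinates $(\phi,t)$. Then
\begin{eqnarray}
ds^2&=&{dr^2\over\mu^2H}+s^2(d\phi^2-dt^2)\nonumber\\
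&&+\,2s\left[\sinh(r-r_0)\,d\phi+\cosh(r-r_0)\,dt\right]^2,\label{bh}
\end{eqnarray}
and the scalar curvature is ${\cal R}=-24\mu^2+6\mu^2/s^2$.

Take $s=\sinh^2r$ and make $\phi$ periodic. This gives a family with two
parameters, $r_0$ and the period. The function $H$ has a single simple zero, at
$\sinh^2r=2$. Shift $t$ and $\phi$ by functions of $r$, so that $\psi$ is
unchanged and $\tilde\psi$ is replaced by $\tilde\psi-dr/(\mu sH)$. The metric
becomes
\begin{equation}
ds^2=s^2\left(\psi^2-H\tilde\psi^2\right)+{2s\over\mu}\,\tilde\psi\,dr .
\end{equation}
Both it and $\ast F$ are analytic for all $r>0$, and the metric is
nondegenerate there. We thus have a black hole with a regular nondegenerate
horizon, no inner horizon, and a spacelike curvature singularity at $r=0$. Since
$g_{\phi\phi}>0$, $t$ is a time function in the exterior, which therefore
contains no closed timelike curves.

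At infinity the solution is locally anti-de Sitter with radius $1/(2|\mu|)$. The
boundary metric $d\phi^2-dt^2+2e^{-2r_0}(d\phi+dt)^2$ is flat. The components of
$\ast F$ grow as $e^r$, while the invariant $w$ decays. This growing mode is the
one excluded by the boundary conditions of the no-hair theorem \cite{abbg}, so
there is no conflict with it.

The branch $s=-\cosh^2r$ is regular for all real $r$ and joins two anti-de
Sitter ends. However, (\ref{bh}) shows that every Killing vector in the
$(t,\phi)$ plane is timelike near at least one end. Periodic identification
then produces closed timelike curves.

To summarize, we have replaced the self-duality condition by the sole
requirement that a solution be expressible by quadratures, and have solved the
resulting problem for all $\mu$ and $\lambda$. This confirms the expectation of
\cite{clem} that the general solution has no closed form. It also shows that
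the known families exhaust the closed forms except at $\lambda=-4\mu^2\neq0$,
where exactly one further family exists and contains the black hole (\ref{bh}).

\end{document}
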